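# Frobenius manifolds from dGBV algebras: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Barannikov–Kontsevich–Manin theorem attaches a formal Frobenius manifold with an explicit potential to a differential Gerstenhaber–Batalin–Vilkovisky (dGBV) algebra which has an integral and satisfies the $\delta\Delta$-lemma. We prove it in Manin's full generality from two one-line identities. They solve the master equation, and an integration by parts then turns them into the associativity equations. No formality theorem, deformed $\delta\Delta$-lemma, flat connection, Hodge decomposition or sum over trees is needed.

**Contents**

§0. Introduction
§1. The master equation
§2. Potential and associativity
§3. Shifted differential and Euler field
§4. A remark on direct sums
References

## §0. Introduction

**0.1. Formal Frobenius manifolds.** Let $k$ be a supercommutative $\mathbf Q$-algebra. Let $H$ be a free $\mathbf Z_2$-graded $k$-module of finite rank with an even non-degenerate symmetric form $g$. Choose linear coordinates $x_i$ on $H$ and put $K=k[[x_i]]$. We regard $H_K=K\otimes H$ as the module of vector fields on $\operatorname{Spf}K$, and call the elements of $H$ *flat*.

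An even series $\Phi\in K$ defines a $K$-bilinear product on $H_K$ by
$$g(X\circ Y,Z)=XYZ\,\Phi\qquad (X,Y,Z\in H).$$
This product is supercommutative, and $g$ is invariant for it. If it is associative, $(H,g,\Phi)$ is a *formal Frobenius manifold* [D].

Manin's paper [M] compares three sources of Frobenius manifolds. Its last three sections are devoted to one theorem, the axiomatic form of the construction of Barannikov and Kontsevich [BK]. That theorem is our subject.

**0.2. The theorem.** A *dGBV algebra* is a unital supercommutative $k$-algebra $\mathcal A$ with two odd $k$-linear operators $\delta,\Delta$ such that
$$\delta^2=\Delta^2=\delta\Delta+\Delta\delta=0,\qquad \Delta1=0,$$
and such that $\delta$ and all the operators
$$\partial_a:\ b\mapsto[a\bullet b]:=(-1)^{\tilde a}\bigl(\Delta(ab)-(\Delta a)\,b\bigr)-a\,\Delta b$$
are derivations. Here $\tilde a$ is the parity of $a$.

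*ASSUMPTION 1. The module $H=H(\mathcal A,\delta)$ has a finite basis of classes $[c_i]$ of definite parity, with $c_0=1$, and*
$$\operatorname{Im}\delta\cap\operatorname{Ker}\Delta=\operatorname{Im}\Delta\cap\operatorname{Ker}\delta=\operatorname{Im}\delta\Delta. \tag{0.1}$$

*ASSUMPTION 2. An even $k$-linear functional $\int:\mathcal A\to k$ is given, with*
$$\int(\delta a)\,b=(-1)^{\tilde a+1}\int a\,\delta b,\qquad \int(\Delta a)\,b=(-1)^{\tilde a}\int a\,\Delta b, \tag{0.2}$$
*and the form $g([a],[b])=\int ab$ on $H$ is non-degenerate.*

The next assumption is needed only for the Euler field.

*ASSUMPTION 3. The $k$-algebra $\mathcal A$ has a further grading $|\cdot|$ by an additive subgroup of $k$, with $|\delta|=1$ and $|\Delta|=-1$. The $c_i$ are homogeneous, and $\int$ vanishes outside one degree $2d$.*

Let $x_i$ be the coordinates dual to $[c_i]$, and put $e=\partial/\partial x_0$. Extend $\delta,\Delta,\int$ to $\mathcal A_K=\mathcal A[[x_i]]$ by $K$-linearity and continuity. Vector fields act on $\mathcal A_K$ through the variables $x_i$. The *order* of a series is the lowest degree in these variables occurring in it.

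A solution of the *master equation*
$$\delta\Gamma+\tfrac12[\Gamma\bullet\Gamma]=0 \tag{0.3}$$
is *normalized* if $e\Gamma=1$ and $\Gamma=\sum x_ic_i+\Delta B$, where the representatives $c_i$ lie in $\operatorname{Ker}\delta\cap\operatorname{Ker}\Delta$ and $B\in\mathcal A_K$ is odd of order $\ge2$.

**0.2.1. Theorem.** *Let Assumptions 1 and 2 hold.*

*(i) A normalized solution exists.*

*(ii) For every normalized solution, the series*
$$\Phi=\int\Bigl(\frac16\,\Gamma^3-\frac12\,\delta B\,\Delta B\Bigr) \tag{0.4}$$
*makes $(H,g,\Phi)$ a formal Frobenius manifold with flat identity $e$. For flat $X,Y,Z$,*
$$g(X,Y)=\int X\Gamma\cdot Y\Gamma,\qquad XYZ\,\Phi=\int X\Gamma\cdot Y\Gamma\cdot Z\Gamma. \tag{0.5}$$
*The connections $\nabla_{\lambda,X}Y=X(Y)+\lambda\,X\circ Y$ are flat.*

*(iii) The derivation $\delta_\Gamma=\delta+\partial_\Gamma$ has square zero, and $V\mapsto V\Gamma$ induces an isomorphism of $K$-algebras $(H_K,\circ)\to H(\mathcal A_K,\delta_\Gamma)$. In particular,*
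$$(X\circ Y)\Gamma\equiv X\Gamma\cdot Y\Gamma \mod \operatorname{Im}\delta_\Gamma. \tag{0.6}$$

*(iv) Under Assumption 3, put $|x_i|=2-|c_i|$. Then $\Gamma$ can be chosen with $|\Gamma|=2$. For any such choice, $E=\frac12\sum|x_i|\,x_i\,\partial/\partial x_i$ is an Euler field:*
$$\operatorname{Lie}_E(g)=(2-d)\,g,\qquad \operatorname{Lie}_E(\circ)=\circ,\qquad E\Phi=(3-d)\,\Phi.$$

In [M] the product is defined by (0.6), so the manifold here is the same one. The theorem contains Propositions 6.1.1 and 6.3.1 and Theorems 6.2.3 and 6.4.1 of [M]. (With $D=2-d$, the integral has degree $2D-4$. The value $-2D-4$ in §6.3 of the preprint of [M] is a sign slip.)

**0.3. Earlier proofs.** They follow three routes.

a) In [BK] and [M], the solution $\Gamma$ comes from the formality of a differential Lie algebra. Condition (0.1) is then established for the pair $(\delta_\Gamma,\Delta)$; see also [CZ]. Potentiality is deduced from the flatness of a connection. Formula (0.4) requires a separate computation of third derivatives.

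b) Losev and Shadrin [LS] expand $\Phi$ in trivalent trees and prove associativity by a calculus of graphs. They work over $\mathbf C$, with a Hodge decomposition, a self-adjoint homotopy, and a form which is non-degenerate on all of $\mathcal A$.

c) Barannikov [Ba] passes through a semi-infinite variation of Hodge structure and an opposite subspace; [W] is a recent treatment. Shadrin [Sh] uses Givental's group action. These theories reach beyond Theorem 0.2.1, but they have to be set up first.

The closest to our argument is [LS]. The idea of reducing both sides of the associativity equation to one four-valent vertex comes from there, and (2.3) below is that reduction in closed form. We also borrow the following:

- the order by order solution inside $\operatorname{Im}\Delta$, from Tian [Ti] and Todorov [To];
- the view of (0.4) as a critical value, which lies behind Lemma 2.1.1, from [BCOV] and [BK];
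- the use of even flat fields to avoid signs, from [BK];
- conjugation by $e^{t\Gamma}$, which is standard in the Batalin–Vilkovisky formalism.

The vector field $F$ of §2 appears in [L] as a sum over rooted trees.

**0.4. Plan of the paper.** The simplification comes from working throughout with the single element
$$P=\tfrac12\Gamma^2-\delta B.$$
The master equation says that $\Delta P=0$ (§1). The $\Delta$-cohomology class of $P$ is the gradient of $\Phi$, and the scalar product of two second derivatives of $P$ is symmetric in the four directions (§2). This gives (i) and (ii).

So the integrand of (0.4) is differentiated only once, and potentiality needs no separate proof. The differential $\delta_\Gamma$ enters only in §3, to identify the product with that of [M]. The proof quotes no outside result. The remark in §4 concerns the tensor product theorem of [M] and is independent of the rest.

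## §1. The master equation

**1.1. Representatives.** We begin with linear algebra.

**1.1.1. Lemma.** *The $c_i$ can be chosen in $\operatorname{Ker}\delta\cap\operatorname{Ker}\Delta$. Identify $H$ with the span of any such choice. Then*
$$\operatorname{Ker}\Delta=H\oplus\operatorname{Im}\Delta. \tag{1.1}$$

**Proof.** If $\delta a=0$, then (0.1) gives $\Delta a=\Delta\delta b$ for some $b$, and both operators kill $a-\delta b$. This proves the first claim; $c_0=1$ needs no correction.

Symmetrically, any element of $\operatorname{Ker}\Delta$ is congruent modulo $\operatorname{Im}\Delta$ to one killed by both operators. Write the latter as $h+\delta b$ with $h\in H$. Then $\delta b\in\operatorname{Im}\delta\cap\operatorname{Ker}\Delta\subset\operatorname{Im}\Delta$. Finally, $H\cap\operatorname{Im}\Delta\subset H\cap\operatorname{Im}\delta=0$. ∎

From now on $H_K\subset\mathcal A_K$. Applied to each coefficient, (0.1) and (1.1) hold in $\mathcal A_K$ as well, with $H_K$ in place of $H$.

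**1.2. Two identities.** For an *arbitrary* odd $B\in\mathcal A_K$ of order $\ge2$, put
$$\Gamma=\sum x_ic_i+\Delta B,\qquad Q=\tfrac12\Gamma^2,\qquad T=\tfrac16\Gamma^3,\qquad P=Q-\delta B.$$
Since $\Gamma$ is even and $\Delta\Gamma=0$, we have $\partial_\Gamma a=\Delta(\Gamma a)-\Gamma\Delta a$. Also $\delta\Gamma=-\Delta\delta B$. Hence
$$\Delta P=\delta\Gamma+\Delta Q=\delta\Gamma+\tfrac12[\Gamma\bullet\Gamma]. \tag{1.2}$$
The Leibniz rule $\partial_\Gamma(\Gamma^2)=2\Gamma\,\partial_\Gamma\Gamma$ reads $\Delta(\Gamma^3)=3\Gamma\,\Delta(\Gamma^2)$, that is, $\Delta T=\Gamma\,\Delta Q$. Adding $\delta Q=\Gamma\,\delta\Gamma$, we get
$$\delta Q+\Delta T=\Gamma\,\Delta P. \tag{1.3}$$

**1.3. Proof of (i).** By (1.2) we must achieve $\Delta P=0$. Apply $\Delta$ to (1.3) and use $\delta Q=\delta P$:
$$\delta(\Delta P)=-\Delta(\Gamma\,\Delta P).$$
Suppose that $\Delta P$ has order $\ge n$; for $B=0$ this holds with $n=2$. The right hand side then has order $>n$. So the part of $\Delta P$ of degree $n$ lies in $\operatorname{Ker}\delta\cap\operatorname{Im}\Delta$. By (0.1) it equals $\delta\Delta b$, with $b$ odd of degree $n$.

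Replace $B$ by $B-b$. This subtracts $\delta\Delta b$ from $\delta\Gamma$ and changes $Q$ only in degrees $>n$. By (1.2), the new $\Delta P$ has order $>n$. In the limit, $\Delta P=0$.

If $B$ does not involve $x_0$, then $e(\Delta P)=\Delta\Gamma=0$, so $b$ can be taken free of $x_0$ too. Thus $e\Gamma=1$. ∎

## §2. Potential and associativity

**2.1. The gradient of $\Phi$.** Fix any normalized solution and keep the notation $Q,T,P$. Identities (1.2) and (1.3) become
$$\Delta P=0,\qquad \delta Q=-\Delta T.$$
In this section $\equiv$ means congruence modulo $\operatorname{Im}\Delta$. By (1.1), there is a unique $F\in H_K$ with $P\equiv F$.

We denote derivatives by subscripts: $a_X=Xa$, $a_{XY}=XYa$. Note that $\Gamma_V\equiv V$ for all $V\in H_K$.

The letters $X,Y,Z,W$ will stand for *even* flat fields. These commute with each other and with $\delta,\Delta,\int$. No generality is lost, since all our identities are multilinear. To treat an odd field, adjoin a new odd constant to $k$, multiply the field by it, and compare coefficients at the end.

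By (0.2), the kernel of each of $\delta,\Delta$ is orthogonal to its image for the form $\int ab$. In particular,
$$\int ab=g(U,V)\qquad\text{if } a\equiv U,\quad b\equiv V,\quad U,V\in H_K. \tag{2.1}$$
This gives the first formula in (0.5).

**2.1.1. Lemma.** $Z\Phi=g(F,Z)$.

**Proof.** For odd $a,b$, (0.2) gives
$$\int\delta a\,\Delta b=\int a\,\delta\Delta b=-\int a\,\Delta\delta b=\int\Delta a\,\delta b.$$
So the derivative of $\frac12\int\delta B\,\Delta B$ along $Z$ is $\int\delta B\,\Delta B_Z$. This equals $\int\delta B\;\Gamma_Z$, because $\Gamma_Z-\Delta B_Z\in H$ is $\delta$-closed. Therefore
$$Z\Phi=\int(Q-\delta B)\,\Gamma_Z=\int P\,\Gamma_Z=g(F,Z).\qquad∎$$

Since $g$ is constant, the lemma gives $XYZ\,\Phi=g(F_{XY},Z)$. Thus
$$X\circ Y=F_{XY}\equiv P_{XY}. \tag{2.2}$$

The first display in the proof also shows that $\Phi$ depends on $B$ only through $\Delta B$. As $\Delta B$ is free of $x_0$, we may set $x_0=0$ in $B$. Then $P_e=\Gamma$, so $X\circ e\equiv\Gamma_X\equiv X$. Hence $e$ is the identity.

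**2.2. Associativity.** The rest of (ii) follows from one formula.

**2.2.1. Proposition.**
$$g(X\circ Y,Z\circ W)=\int\Gamma_X\Gamma_Y\Gamma_Z\Gamma_W. \tag{2.3}$$

**Proof.** By (2.1) and (2.2), the left hand side is
$$\int(Q_{XY}-\delta B_{XY})(Q_{ZW}-\delta B_{ZW}).$$
The product of the two $\delta$-exact terms integrates to zero. In a mixed term, use (0.2), $\delta Q=-\Delta T$ and $\Delta B_{ZW}=\Gamma_{ZW}$:
$$\int Q_{XY}\,\delta B_{ZW}=-\int(\delta Q_{XY})\,B_{ZW}=\int(\Delta T_{XY})\,B_{ZW}=\int T_{XY}\,\Gamma_{ZW}.$$
The other mixed term is the same with the two pairs exchanged. We are left with
$$\int\bigl(Q_{XY}Q_{ZW}-T_{XY}\Gamma_{ZW}-\Gamma_{XY}T_{ZW}\bigr).$$
Now substitute
$$Q_{XY}=\Gamma_X\Gamma_Y+\Gamma\,\Gamma_{XY},\qquad T_{XY}=\Gamma\,\Gamma_X\Gamma_Y+\tfrac12\Gamma^2\,\Gamma_{XY},$$
and likewise for $Z,W$. Everything in the integrand cancels except $\Gamma_X\Gamma_Y\Gamma_Z\Gamma_W$. ∎

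**2.3. Proof of (ii).** By invariance of $g$, the left hand side of (2.3) equals $g((X\circ Y)\circ Z,W)$. The right hand side is symmetric in $X,Y,Z$. Hence
$$(X\circ Y)\circ Z=(Y\circ Z)\circ X=X\circ(Y\circ Z).$$
Taking $W=e$ in (2.3) gives the second formula in (0.5). Finally, by (2.2) and associativity,
$$[\nabla_{\lambda,X},\nabla_{\lambda,Y}]Z=\lambda\,(F_{XYZ}-F_{YXZ})+\lambda^2\bigl(X\circ(Y\circ Z)-Y\circ(X\circ Z)\bigr)=0.\qquad∎$$

## §3. Shifted differential and Euler field

**3.1. Proof of (iii).** Let $l_a$ denote multiplication by $a$. We have
$$[\Delta,l_\Gamma]=\partial_\Gamma,\qquad[\partial_\Gamma,l_\Gamma]=l_{[\Gamma\bullet\Gamma]},\qquad[\delta,l_\Gamma]=l_{\delta\Gamma}.$$
So for every $t\in\mathbf Q$, as operators,
$$\exp(-t\Gamma)\,(\Delta+t\delta)\,\exp(t\Gamma)=\Delta+t\,\delta_\Gamma+t^2\,l_{\Delta P}=\Delta+t\,\delta_\Gamma.$$
The left hand side has square zero. Hence $\delta_\Gamma^2=0$ and $\delta_\Gamma\Delta=-\Delta\delta_\Gamma$. Differentiating (0.3) gives $\delta_\Gamma\Gamma_V=0$ for all $V\in H_K$.

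Let $a$ be a $\delta_\Gamma$-cycle. Its lowest part is $\delta$-closed, so it equals $V+\delta b$, with $V\in H_K$ and $b$ of that same degree in the $x_i$. Then $a-\Gamma_V-\delta_\Gamma b$ is a cycle of higher order. Repeating this and summing, we can write
$$a=\Gamma_V+\delta_\Gamma b,\qquad V\in H_K,\quad b\in\mathcal A_K. \tag{3.1}$$

By (0.2), the integral kills each term of $\delta_\Gamma c=\delta c+\Delta(\Gamma c)-\Gamma\Delta c$. Take $c=b\,\Gamma_Z$. Then (3.1) and (2.1) give
$$\int a\,\Gamma_Z=g(V,Z).$$
So $V$ in (3.1) is unique, which means that $H_K\to H(\mathcal A_K,\delta_\Gamma)$ is bijective. For the cycle $a=\Gamma_X\Gamma_Y$, comparison with (0.5) gives $V=X\circ Y$. This is (0.6). ∎

**3.2. Proof of (iv).** Each correction $b$ in 1.1.1 and 1.3 may be replaced by its component of the appropriate degree for $|\cdot|$. This yields $|B|=3$ and $|\Gamma|=2$. Conversely, if $|\Gamma|=2$, we may replace $B$ by its component of degree 3.

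The integrand of (0.4) then has degree 6. So $\Phi$ and the tensor of its third derivatives have degree $6-2d$. The tensor $g$ has degree $4-2d$, since $g(c_i,c_j)\ne0$ forces $|x_i|+|x_j|=4-2d$. Hence the tensor $\circ$ has degree 2. It remains to note that $\operatorname{Lie}_E$ multiplies a homogeneous tensor by half its degree. ∎

Theorem 0.2.1 is proved.

**3.3. Remark: dropping the integral.** Under Assumption 1 alone, $F$ is still defined, and we can put $X\circ Y:=F_{XY}$. Part (iii) remains true, and hence so do associativity and the flatness of $\nabla_\lambda$.

Indeed, (3.1) did not use the integral. If the cycle $a$ lies in $\operatorname{Im}\Delta$, then by (0.1) each step towards (3.1) can be made with $V=0$ and $b\in\operatorname{Im}\Delta$. So $a\in\operatorname{Im}\delta_\Gamma\Delta$. This applies to the cycle
$$\Gamma_X\Gamma_Y-\Gamma_{X\circ Y}-\delta_\Gamma B_{XY}=P_{XY}-\Gamma_{X\circ Y}-\Delta(\Gamma B_{XY})\in\operatorname{Im}\Delta$$
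and proves (0.6). (Compare the equations in the proof of Lemma 7.1 of [BK], which are solved recursively in [PY].)

For injectivity, let $\Gamma_V=\delta_\Gamma b$. Then $\Delta b$ is a cycle in $\operatorname{Im}\Delta$, so $\Delta b=\Delta\delta_\Gamma c$ for some $c$. Replacing $b$ by $b-\delta_\Gamma c$, we may assume $\Delta b=0$. Now $\Gamma_V=\delta b+\Delta(\Gamma b)$ lies in $\operatorname{Im}\Delta$ by (0.1), and $V=0$ by (1.1).

## §4. A remark on direct sums

Theorem 3.2.3 of [M] belongs to a separate part of that paper, and we do not reprove it. It identifies the Frobenius manifold $M$ in a direct sum diagram of Saito frameworks with $M_1\otimes M_2$. Its hypothesis prescribes the volume form only over the image of $M_1\times M_2$. The following example shows that a further condition on this form is needed.

Take the sum of $z_1^3$ and $z_2^3+z_3^3$. Let $s$ be the coefficient of $z_1z_2z_3$ in its miniversal unfolding. The image of $M_1\times M_2$ lies in $\{s=0\}$. The periods of the cubic curves $\sum z_i^3+sz_1z_2z_3=0$ satisfy a second order Picard–Fuchs equation, which is non-singular at $s=0$. For every solution $\pi(s)$ with $\pi(0)=1$, the form $dz_1dz_2dz_3/\pi(s)$ is primitive ([S]; [LLS], §6). Thus every value of $\pi'(0)$ gives a direct sum diagram with the same two factors.

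The resulting metrics are $g_\pi=\pi(s)^{-2}g_0$, where $g_0$, the product and the Euler field do not depend on $\pi$. Choose a point $m$ in the image of $M_1\times M_2$ at which the eight critical values are distinct. The idempotent fields $e_I$ near $m$ are labelled by these values, which are the eigenvalues of $E\circ$. So the numbers
$$e_J\,g_\pi(e_I,e_I)\big|_m=\bigl(e_J\,g_0(e_I,e_I)-2\pi'(0)\,(e_Js)\,g_0(e_I,e_I)\bigr)\big|_m$$
are invariants of the germ at $m$. We have $g_0(e_I,e_I)\neq0$ for all $I$, and $e_Js\ne0$ for some $J$. Hence different values of $\pi'(0)$ give non-isomorphic germs at $m$. At most one of them is the tensor product of the corresponding germs of $M_1$ and $M_2$.

## References

[Ba] S. Barannikov. *Quantum periods, I. Semi-infinite variations of Hodge structures.* Int. Math. Res. Notices, 2001, no. 23, 1243–1264.

[BK] S. Barannikov, M. Kontsevich. *Frobenius manifolds and formality of Lie algebras of polyvector fields.* Int. Math. Res. Notices, 1998, no. 4, 201–215; alg-geom/9710032.

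[BCOV] M. Bershadsky, S. Cecotti, H. Ooguri, C. Vafa. *Kodaira–Spencer theory of gravity and exact results for quantum string amplitudes.* Comm. Math. Phys., 165 (1994), 311–427.

[CZ] H.-D. Cao, J. Zhou. *On quasi-isomorphic DGBV algebras.* math/9904168.

[D] B. Dubrovin. *Geometry of 2D topological field theories.* Lecture Notes in Math., 1620, Springer, 1996, 120–348.

[LLS] C. Li, S. Li, K. Saito. *Primitive forms via polyvector fields.* arXiv:1311.1659.

[L] A. Losev. *TQFT, homological algebra and elements of K. Saito's theory of primitive form: an attempt of mathematical text written by mathematical physicist.* arXiv:2301.01390.

[LS] A. Losev, S. Shadrin. *From Zwiebach invariants to Getzler relation.* Comm. Math. Phys., 271 (2007), 649–679; math/0506039.

[M] Yu. I. Manin. *Three constructions of Frobenius manifolds: a comparative study.* Asian J. Math., 3 (1999), 179–220; math/9801006. Numbering and statements are quoted from the preprint.

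[PY] J. Park, J. Yoo. *A perturbative algorithm for flat F-manifolds associated with Landau–Ginzburg models.* arXiv:2603.21462.

[S] K. Saito. *Period mapping associated to a primitive form.* Publ. RIMS, 19 (1983), 1231–1264.

[Sh] S. Shadrin. *BCOV theory via Givental group action on cohomological field theories.* arXiv:0810.0725.

[Ti] G. Tian. *Smoothness of the universal deformation space of compact Calabi–Yau manifolds and its Petersson–Weil metric.* In: Mathematical Aspects of String Theory, World Scientific, 1987, 629–646.

[To] A. Todorov. *The Weil–Petersson geometry of the moduli space of $SU(n\ge3)$ (Calabi–Yau) manifolds I.* Comm. Math. Phys., 126 (1989), 325–346.

[W] H. Wen. *Commutative $BV_\infty$ algebras, their morphisms and $\frac{\infty}{2}$-variation of Hodge structures.* arXiv:2603.02953.
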